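\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\cB{\mathcal B}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\bi{\mathbf i}
\newcommand\sharpP{\#\mathrm P}
\newcommand\poly{\mathrm{poly}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title[Jack polynomials and complexity of spherical integrals]{Jack polynomials at separated scales and complexity of the Harish-Chandra--Itzykson--Zuber integral for real symmetric matrices}
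\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is $\sharpP$-hard to evaluate the Harish-Chandra--Itzykson--Zuber integral for real symmetric matrices to a prescribed number of digits, and also to evaluate a zonal polynomial. More generally, let $\theta$ be a positive rational number. The Jack polynomials and the multivariate Bessel function with parameter $\theta$ are computable in polynomial time when $\theta=1$, and are $\sharpP$-complete for every other $\theta$. In particular, the determinant formula for Hermitian matrices has no efficiently computable real or quaternionic counterpart unless $\mathrm{FP}=\sharpP$. The proof places the variables at widely separated scales, where one assignment of parts to variables dominates all the others.
\end{abstract}

\maketitle

\section{Introduction}

Jack polynomials form a basis of the symmetric polynomials that depends on a parameter $\theta>0$; see \cite{Mac,St}. For $\theta=1$ they are the Schur polynomials. For $\theta=\frac12$ and $\theta=2$ they are the zonal polynomials of real symmetric and of quaternionic Hermitian matrices. They enter multivariate statistics and random matrix theory largely through the series expansion of one integral (see \cite{Ja,Mu}).

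The \emph{spherical integral} of two real diagonal $N\times N$ matrices $X=\mathrm{diag}(x)$ and $Y=\mathrm{diag}(y)$ is
\begin{equation}\label{sph}
\int \exp\left(\mathrm{Re}\tr(XUYU^*)\right)dU,
\end{equation}
where $dU$ is the Haar probability measure of the orthogonal, unitary or compact symplectic group. In the unitary case, Harish-Chandra \cite{HC} and Itzykson and Zuber \cite{IZ} showed that \eqref{sph} equals
\begin{equation}\label{hciz}
\left(\prod_{k=1}^{N-1}k!\right)\frac{\det\left(e^{x_iy_j}\right)_{i,j=1}^N}{\prod_{i<j}(x_i-x_j)(y_i-y_j)}.
\end{equation}
This gives $p$ digits of the integral in time polynomial in $N$ and $p$, a fact exploited in \cite{LV}. The orthogonal case is the one needed for real data: it appears in the joint density of the eigenvalues of a sample covariance matrix. No comparable formula has been found for it. (Harish-Chandra's formula for the orthogonal group concerns skew-symmetric matrices.)

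The search for a substitute for \eqref{hciz} has a long history. James \cite{Ja} expanded the integral in zonal polynomials. Recursive integral representations and other expansions were found in \cite{GK,BH,BE}; in the symplectic case they give a finite sum over all permutations. The algorithms of \cite{DK,KE} for Jack polynomials and their series run through a number of partitions that is superpolynomial in general. On the side of lower bounds, certain Schur polynomials are as hard as the determinant \cite{CK}, and certain monomial symmetric polynomials, which correspond to the limit $\theta=0$, are VNP-hard \cite{CLS}. We know of no earlier hardness result for \eqref{sph}, or for evaluating Jack polynomials with a fixed $\theta>0$.

The aim of this paper is to decide whether an efficiently computable formula exists outside the unitary case. The answer is negative, unless permanents can be computed in polynomial time. This rules out any expression built from polynomially many determinants or Pfaffians of polynomial size with efficiently computable entries. We obtain a complete classification for positive rational $\theta$, in which $\theta=1$ is the only tractable value. The result concerns high precision in the worst case. It does not exclude algorithms whose cost is polynomial in the reciprocal of the relative error.

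The method comes from the work of Li \cite{Li} on dimer models. Li writes a Schur polynomial with repeated variables as a sum over the ways of distributing the parts among the groups of equal variables. Each term is a product of one factor for each group and an explicit interaction between groups. When the variables are exponentially separated and the parts have large gaps, the order-preserving distribution dominates the rest. We use this domination in Section~\ref{s4}, where it isolates one assignment among exponentially many, and we then read off a correction term that belongs to this assignment. Sums over distributions among groups return in Section~\ref{s5}, where they count perfect matchings. Two further devices are borrowed. Treating one-row polynomials with well separated indices as independent variables is the idea of \cite{CK}. Passing from a symmetric polynomial to its expression in generators, by perturbing a polynomial with simple roots, is the idea of \cite{BJ}.

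Section~\ref{mr} gives the definitions and states the results. Section~\ref{s3} describes the coefficients of Jack polynomials whose parts have large gaps. In Section~\ref{s4} we separate the scales and recover from the spherical integral certain sums of coefficients of $\prod_{i<j}(1-z_j/z_i)^\theta$. In Section~\ref{s5} we show that these sums count perfect matchings when $\theta\neq1$. Section~\ref{s6} completes the classification, and Section~\ref{s7} checks two of the formulas on small examples.

\section{Main Results}\label{mr}

This section introduces Jack polynomials, the multivariate Bessel function and the two computational problems, and then states the theorems. We fix a rational number $\theta>0$ with denominator $r$. We write $[l]=\{1,\ldots,l\}$ and $\bi=\sqrt{-1}$. The symbol $\poly$ stands for a quantity bounded by a polynomial in the size of the input; the polynomial may depend on $\theta$.

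\subsection{Partitions and Jack polynomials}

Let $P_\lambda$ be the monic Jack polynomial whose parameter in the notation of \cite[VI.10]{Mac} is $1/\theta$. With $\mathsf a$ and $\mathsf l$ denoting the arm and leg lengths of a box, put
\[
Q_\lambda=P_\lambda\prod_{\square\in\lambda}\frac{\mathsf a+\theta\mathsf l+\theta}{\mathsf a+\theta\mathsf l+1},
\qquad
(u)_\lambda=\prod_{i}\prod_{k=0}^{\lambda_i-1}\left(u-\theta(i-1)+k\right).
\]
Define $g_m(x)$ by $\sum_{m\geq0}g_m(x)z^m=\prod_i(1-x_iz)^{-\theta}$, and let $g_\nu=\prod_ig_{\nu_i}$.

Let $s\geq2$. A partition with at most $s$ parts is regarded as a vector in $\ZZ^s$. Let $\cQ\subset\ZZ^s$ be the monoid generated by the vectors $e_{ij}=e_i-e_j$, $i<j$. The \emph{height} of $\gamma\in\cQ$ is
\[
\hgt\gamma=-\sum_{i=1}^s i\gamma_i .
\]
Each $\gamma\in\cQ$ is a sum of $\hgt\gamma$ vectors of the form $e_{i,i+1}$. Hence $|\gamma_i|\leq\hgt\gamma$ and $\sum_i|\gamma_i|\leq2\hgt\gamma$.

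We use three known facts.
\begin{enumerate}
\item[(J1)] The Cauchy identity \cite{Mac,St} reads
\[
\prod_{i}\prod_{j=1}^s(1-x_iz_j)^{-\theta}=\sum_{\ell(\mu)\leq s}Q_\mu(x)P_\mu(z_1,\ldots,z_s).
\]
\item[(J2)] The polynomial $P_\mu(z_1,\ldots,z_s)$ is $z^\mu$ plus a combination of monomials $z^{\mu-\gamma}$ with $0\neq\gamma\in\cQ$. It is an eigenfunction \cite{St} of
\[
\sum_i(z_i\partial_i)^2+\theta\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(z_i\partial_i-z_j\partial_j),
\]
with eigenvalue $E(\mu)=\sum_i\mu_i^2+\theta\sum_i(s+1-2i)\mu_i$.
\item[(J3)] By \cite{KS}, $P_\lambda(x_1,\ldots,x_N)\prod_{\square}(\mathsf a/\theta+\mathsf l+1)$ is a sum over the fillings of $\lambda$ by elements of $[N]$ that satisfy an explicit condition. Each term is a monomial times at most $|\lambda|$ factors $(\mathsf a+1)/\theta+\mathsf l+1$. Both the condition and the term can be computed in polynomial time. In particular, the coefficients of $P_\lambda$ are nonnegative and have sum at most $2^{\poly(N,|\lambda|)}$.
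\end{enumerate}

\subsection{Spherical integrals}

For $x,y\in\CC^N$, the \emph{multivariate Bessel function} is
\begin{equation}\label{bes}
\cB_N(x,y)=\sum_{k\geq0}M_k(x,y),\qquad
M_k(x,y)=\sum_{|\lambda|=k,\ \ell(\lambda)\leq N}\frac{Q_\lambda(x)P_\lambda(y)}{(N\theta)_\lambda}.
\end{equation}
This is the series ${}_0F_0(x,y)$ of \cite{Ja,BF}. For $\theta=\frac12,1,2$ it equals \eqref{sph} over the orthogonal, unitary and symplectic group, respectively; see \cite{Ja,Mu,GR}. For every $\theta$ one has $\cB_N((1,\ldots,1),y)=e^{y_1+\cdots+y_N}$. Together with (J3), this gives
\begin{equation}\label{bd}
|M_k(x,y)|\leq\frac{(N\|x\|_\infty\|y\|_\infty)^k}{k!}.
\end{equation}

\subsection{Complexity}

\begin{definition}
The problem $\mathrm{Bessel}(\theta)$ takes as input $N$ and $p$ in unary, and vectors $x,y\in(\QQ\cap[0,1])^N$ in binary. It asks for a rational number within $2^{-p}$ of $\cB_N(x,y)$.

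The problem $\mathrm{Jack}(\theta)$ takes as input a partition $\lambda$ in unary and a vector $x$ of positive integers in binary. It asks for $P_\lambda(x)$.
\end{definition}

Hardness and completeness refer to polynomial-time Turing reductions. Counting the perfect matchings of a graph is $\sharpP$-complete \cite{Va}.

\begin{theorem}\label{main}
Let $\theta$ be a positive rational number.
\begin{enumerate}
\item If $\theta=1$, then $\mathrm{Bessel}(\theta)$ and $\mathrm{Jack}(\theta)$ can be solved in polynomial time.
\item If $\theta\neq1$, then both problems are $\sharpP$-complete.
\end{enumerate}
In particular, the orthogonal and symplectic integrals \eqref{sph} and the zonal polynomials are $\sharpP$-hard to evaluate.
\end{theorem}

\begin{corollary}\label{wish}
Let $\Sigma$ be a positive diagonal rational $N\times N$ matrix, and let $A$ be an $N\times(N+1)$ matrix with independent real Gaussian columns of mean zero and covariance $\Sigma$. Given $\Sigma$, rationals $l_1>\cdots>l_N>0$, and $p$ in unary, it is $\sharpP$-hard to compute within $2^{-p}$ the joint density at $l$ of the ordered eigenvalues of $AA^T$.
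\end{corollary}

Both statements are proved in Section~\ref{s6}. The hardness passes through the following sums. Expand, as power series in the ratios $z_{i+1}/z_i$,
\begin{equation}\label{D}
D(z)=\prod_{1\leq i<j\leq s}\left(1-\frac{z_j}{z_i}\right)^{\theta}=\sum_{\gamma\in\cQ}c_\gamma z^{-\gamma},
\qquad
D(z)^{-1}=\sum_{\gamma\in\cQ}d_\gamma z^{-\gamma}.
\end{equation}
For an integer $h\geq0$ and tables $f_i:\{-h,\ldots,h\}\to\CC$, $i\in[s]$, let
\begin{equation}\label{H}
H_h(f)=\sum_{\gamma\in\cQ,\ \hgt\gamma=h}c_\gamma\prod_{i=1}^sf_i(\gamma_i).
\end{equation}

Given an oracle, we call a family of numbers \emph{accessible} if an algorithm using the oracle approximates them within $2^{-p}$ in time polynomial in $p$ and the size of their description. Dimensions, degrees and heights are always written in unary.

\begin{theorem}\label{red}
With an oracle for either $\mathrm{Bessel}(\theta)$ or $\mathrm{Jack}(\theta)$, the numbers $H_h(f)$ for rational tables $f$ are accessible.
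\end{theorem}

The proof occupies Sections~\ref{s3} and \ref{s4}.

\begin{theorem}\label{hard}
Let $\theta\neq1$. With any oracle for which the numbers $H_h(f)$ for rational tables $f$ are accessible, the perfect matchings of a graph can be counted in polynomial time.
\end{theorem}

The proof is given in Section~\ref{s5}.

\section{Jack polynomials with large gaps: combinatorial results}\label{s3}

Here we show that the coefficients in \eqref{D} are limits of coefficients attached to Jack polynomials, as the gaps between the parts grow. These coefficients are rational functions of the gap with controlled denominators, so the limit can later be taken by interpolation. Expansions of this type are known \cite{La,LS}; we derive the little that we need.

For a partition $\mu$ with at most $s$ parts and $\nu\in\ZZ^s$, let $K(\mu,\nu)$ be the coefficient of $z^\nu$ in $P_\mu(z_1,\ldots,z_s)$. For partitions $\mu,\nu$ with at most $s$ parts, put
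\begin{equation}\label{Kstar}
K^*(\mu,\nu)=\sum_{k\geq0}(-1)^k\sum_{\mu=\mu^0,\mu^1,\ldots,\mu^k=\nu}\ \prod_{j=1}^kK(\mu^j,\mu^{j-1}).
\end{equation}
The inner sum is over chains of partitions with $\mu^j-\mu^{j-1}\in\cQ\setminus\{0\}$.

\begin{lemma}\label{inv}
We have $Q_\mu=\sum_\nu K^*(\mu,\nu)g_\nu$, where $\nu$ runs over the partitions with at most $s$ parts such that $\nu-\mu\in\cQ$.
\end{lemma}

\begin{proof}
The coefficient of $z^\mu$ in (J1) gives $g_\mu=Q_\mu+\sum_{\nu\neq\mu}K(\nu,\mu)Q_\nu$. By (J2), only those $\nu$ with $\nu-\mu\in\cQ$ occur. Solve for $Q_\mu$ and iterate.
\end{proof}

Fix $h\geq1$ and set
\begin{equation}\label{par}
L=2h+2,\qquad W=(s+1)L,\qquad B=\lceil10+2\theta\rceil\, sWh,\qquad T_0=rB.
\end{equation}
Let $\mathcal F$ be the set of polynomials $aT+b$ with $a,b\in\frac1r\ZZ$, $0<a\leq B$ and $|b|\leq B$. Let $Z(T)$ be their product. Then $Z$ has degree polynomial in $s$ and $h$, and $Z(T)>0$ for $T>T_0$.

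Let $\cR_m$ be the space of rational functions $R(T)$ that have a finite limit at infinity and for which $Z^mR$ is a polynomial. Clearly $\cR_m\subset\cR_{m+1}$ and $\cR_m\cR_{m'}\subset\cR_{m+m'}$. We say that a function of the integer $T>T_0$ lies in $\cR_m$ if it is the restriction of an element of $\cR_m$.

\begin{lemma}\label{gap}
Let $W\geq w_1>\cdots>w_s\geq1$ be integers, and let $\gamma\in\cQ$ satisfy $\hgt\gamma\leq h$.
\begin{enumerate}
\item If $\kappa\in\ZZ^s$ and $\|\kappa\|_\infty\leq h$, then $K(Tw+\kappa,Tw+\kappa-\gamma)$ lies in $\cR_{\hgt\gamma}$ and tends to $d_\gamma$ as $T\to\infty$.
\item Both $K^*(Tw,Tw+\gamma)$ and $K^*(Tw-\gamma,Tw)$ lie in $\cR_{\hgt\gamma}$ and tend to $c_\gamma$.
\item Let $u=\theta sWT$. Then $(u)_{Tw}/(u)_{Tw-\gamma}$ lies in $\cR_h$ and tends to $\prod_i(\theta sW+w_i)^{\gamma_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T>T_0\geq2h$, every vector $Tw+\kappa$ with $\|\kappa\|_\infty\leq h$ is a partition.

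(1) Put $\mu=Tw+\kappa$ and $K_\gamma=K(\mu,\mu-\gamma)$, so that $K_0=1$ and $K_\gamma=0$ outside $\cQ$. In (J2), expand $(z_i+z_j)/(z_i-z_j)=1+2\sum_{k\geq1}(z_j/z_i)^k$. The coefficient of $z^{\mu-\gamma}$ gives
\begin{equation}\label{rec}
\left(E(\mu)-E(\mu-\gamma)\right)K_\gamma=2\theta\sum_{i<j}\sum_{k\geq1}\langle\mu-\gamma+ke_{ij},e_{ij}\rangle K_{\gamma-ke_{ij}}.
\end{equation}
Here
\[
E(\mu)-E(\mu-\gamma)=2\langle w,\gamma\rangle T+2\langle\kappa,\gamma\rangle-\langle\gamma,\gamma\rangle+2\theta\hgt\gamma.
\]
For $\gamma\neq0$ the slope lies in $[2,2Wh]$, and the constant term has modulus at most $8h^2+2\theta h$. So this polynomial belongs to $\mathcal F$. The coefficients on the right of \eqref{rec} are linear in $T$. By induction on the height, $K_\gamma\in\cR_{\hgt\gamma}$, and the limits satisfy
\[
\langle w,\gamma\rangle K^\infty_\gamma=\theta\sum_{i<j}\sum_{k\geq1}(w_i-w_j)K^\infty_{\gamma-ke_{ij}},\qquad K_0^\infty=1.
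\]
Applying the derivation $-\sum_iw_iz_i\partial_i$ to $D^{-1}$ shows that the $d_\gamma$ satisfy the same recursion. Hence $K_\gamma^\infty=d_\gamma$.

(2) All integer vectors between the two ends of a chain in \eqref{Kstar} are of the form treated in (1). The chains therefore correspond to all ordered decompositions $\gamma=\gamma^1+\cdots+\gamma^k$ into nonzero elements of $\cQ$. By (1), the sum lies in $\cR_{\hgt\gamma}$ and tends to $\sum_k(-1)^k\sum d_{\gamma^1}\cdots d_{\gamma^k}$. This is the coefficient of $z^{-\gamma}$ in $\sum_k(1-D^{-1})^k=D$.

(3) The index $i$ contributes $|\gamma_i|$ factors of the form $(\theta sW+w_i)T-\theta(i-1)+k$ with $|k|\leq h$. They lie in the numerator if $\gamma_i>0$ and in the denominator otherwise. All of them belong to $\mathcal F$. Since $\sum_i\gamma_i=0$, the numerator and the denominator have the same number of factors, and this number is at most $h$.
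\end{proof}

\section{Jack polynomials and spherical integrals at separated scales}\label{s4}

The goal of this section is Theorem~\ref{red}. We first gain the freedom to prescribe the numbers $g_m(x)$. We then choose them at separated scales, so that only the terms described by Lemma~\ref{gap} survive.

Two principles will be used repeatedly, and nested only a bounded number of times. First, a linear combination of polynomially many accessible numbers is accessible, provided that its coefficients can be approximated in polynomial time. Second, let a polynomial in one variable have degree at most $m=\poly$, and suppose its values at $m+1$ distinct rational points of polynomial bit length are accessible. Then its coefficients are accessible, by Lagrange interpolation. The second principle has the following consequence.

\begin{lemma}\label{lim}
If $S\in\cR_{2h}$ and the values $S(T)$, for integers $T>T_0$ written in unary, are accessible, then so is $\lim_{T\to\infty}S(T)$.
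\end{lemma}

\begin{proof}
The polynomial $Z^{2h}S$ has degree at most $2h\deg Z$. The limit is its coefficient in that degree, divided by the leading coefficient of $Z^{2h}$.
\end{proof}

\begin{lemma}\label{hom}
With an oracle for $\mathrm{Bessel}(\theta)$, the numbers $M_k(x,y)$ are accessible for all nonnegative rational vectors $x,y$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $x,y\in[0,1]^N$ and $k\geq1$. Let $0<\tau\leq1/k$. By \eqref{bd}, for $0\leq j\leq k$ the value $\cB_N(j\tau x,y)$ differs from $\sum_{l\leq k}(j\tau)^lM_l(x,y)$ by at most $e^N(k\tau)^{k+1}$. Taking the $k$th finite difference gives
\[
\left|M_k(x,y)-\frac1{k!\,\tau^k}\sum_{j=0}^k(-1)^{k-j}\binom kj\cB_N(j\tau x,y)\right|\leq2^ke^Nk^{k+1}\tau.
\]
It suffices to take $\tau=2^{-p-\poly}$.
\end{proof}

\begin{lemma}\label{free}
Let $G_1,\ldots,G_N\in\QQ$. There is $x\in\CC^N$ with $g_m(x)=G_m$ for all $m\in[N]$. At this point $x$, the following hold.
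\begin{enumerate}
\item With an oracle for $\mathrm{Jack}(\theta)$, the value $Q_\lambda(x)$ is accessible for $|\lambda|\leq N$.
\item With an oracle for $\mathrm{Bessel}(\theta)$, the value $\sum_{k\leq N}M_k(x,y)$ is accessible for nonnegative rational $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F$ for either function of $x$. It is a symmetric polynomial of degree at most $N$. Its coefficients are nonnegative with sum at most $2^{\poly}$, by (J3) and \eqref{bd}. It is accessible at positive rational points, by homogeneity in case (1) and by Lemma~\ref{hom} in case (2).

Compute $(1+\sum_mG_mz^m)^{-1/\theta}=\sum_{k=0}^Nb_kz^k$ modulo $z^{N+1}$. The $b_k$ are rationals of polynomial bit length. The roots of $\pi_1(t)=\sum_kb_kt^{N-k}$ form the required point $x$.

Put $\pi_0(t)=\prod_{j=1}^N(t-j)$ and $\pi_\tau=(1-\tau)\pi_0+\tau\pi_1$. Since $F$ is a polynomial of degree at most $N$ in the elementary symmetric functions, its value $F_\tau$ at the roots of $\pi_\tau$ is a polynomial of degree at most $N$ in $\tau$.

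The numbers $\pi_0(j+\frac12)$, $0\leq j\leq N$, alternate in sign and have modulus at least $\frac14$. Thus there is a computable $\tau_0=2^{-\poly}$ such that $\pi_\tau$ has the same signs at these points for $0\leq\tau\leq\tau_0$. For such rational $\tau$, there is one root in each interval $(j-\frac12,j+\frac12)$, $j\in[N]$, and bisection locates it to any precision. The Lipschitz constant of $F$ on $[0,N+1]^N$ is at most $2^{\poly}$, so $F_\tau$ is accessible. Interpolation at $\tau=j\tau_0/N$, $0\leq j\leq N$, gives $F_1=F(x)$.
\end{proof}

We now choose the scales. Keep the notation \eqref{par}, let $T>T_0$ be an integer, and put
\[
N=sWT,\qquad u=N\theta,\qquad t_i=(s+1-i)L\quad(0\leq i\leq s).
\]
For $1\leq i\leq s+1$ and $m\geq0$, define
\[
A_i(m)=im+T\sum_{k=i}^st_k,\qquad V(m)=\min_{1\leq i\leq s+1}A_i(m),\qquad \Lambda_i(m)=A_i(m)-V(m)\geq0.
\]
Note that $V(0)=0$. The number $\Lambda_i(m)$ will be the cost of giving the value $m$ to the $i$th part. The next lemma says that only the order-preserving assignment of parts to the intervals $[Tt_i,Tt_{i-1}]$ is free of cost. It plays the role of the dominant coset in \cite[Section 4]{Li}.

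\begin{lemma}\label{dom}
Let $i\in[s]$ and $0\leq m\leq TW$. If $m\in[Tt_i,Tt_{i-1}]$, then $\Lambda_i(m)=0$. Otherwise $\Lambda_i(m)$ is at least the distance from $m$ to this interval.
\end{lemma}

\begin{proof}
We have $A_{k+1}(m)-A_k(m)=m-Tt_k$ for $k\in[s]$. If $m$ lies in the interval, this difference is nonpositive for $k<i$ and nonnegative for $k\geq i$. So $A_i(m)$ is the minimum. If $m<Tt_i$, then $\Lambda_i(m)\geq A_i(m)-A_{i+1}(m)=Tt_i-m$. If $m>Tt_{i-1}$, then $i\geq2$ and $\Lambda_i(m)\geq A_i(m)-A_{i-1}(m)=m-Tt_{i-1}$.
\end{proof}

Given rationals $a_0=1,a_1,\ldots,a_N$ and a positive integer $\epsilon$, let $x(\epsilon)$ be the point of Lemma~\ref{free} with
\begin{equation}\label{spec}
g_m(x(\epsilon))=a_m\epsilon^{-V(m)},\qquad 0\leq m\leq N.
\end{equation}
We write $a_\nu=\prod_ia_{\nu_i}$. The expressions below are polynomials in $\epsilon$ of degree $\poly$. Their coefficients, which describe the regime $\epsilon\to0$, are obtained by interpolation from the values at $\epsilon=1,2,\ldots$.

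\medskip
\noindent\textbf{Proof of Theorem~\ref{red}.} The case $h=0$ is trivial, so let $h\geq1$.

\smallskip
\emph{Jack polynomials.} Put $w_i=t_i+1$ and $\lambda=Tw$, so that $|\lambda|\leq N$. Set $a_{\lambda_i+n}=f_i(n)$ for $i\in[s]$ and $|n|\leq h$. Set $a_m=0$ for all other $m\geq1$. For $\nu=\lambda+\gamma$ we have $\sum_iA_i(\lambda_i)=\sum_iA_i(\nu_i)+\hgt\gamma$. By Lemma~\ref{inv},
\[
\epsilon^{\sum_iA_i(\lambda_i)}Q_\lambda(x(\epsilon))=\sum_{\nu=\lambda+\gamma}K^*(\lambda,\nu)\,a_\nu\,\epsilon^{\hgt\gamma+\sum_i\Lambda_i(\nu_i)}.
\]
Only terms with $\hgt\gamma\leq h$ can contribute to the coefficient of $\epsilon^h$. For these, $\nu_i\in[Tt_i,Tt_{i-1}]$, so every $\Lambda_i(\nu_i)$ vanishes. The coefficient of $\epsilon^h$ is therefore
\[
S(T)=\sum_{\hgt\gamma=h}K^*(Tw,Tw+\gamma)\prod_{i=1}^sf_i(\gamma_i).
\]
It is accessible by Lemma~\ref{free}(1). By Lemma~\ref{gap}(2), it lies in $\cR_h$ and tends to $H_h(f)$. Lemma~\ref{lim} finishes this case.

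\smallskip
\emph{Bessel functions.} Let $\cW_i=\{t_i+1,\ldots,t_{i-1}-1\}$. This set has $2h+1$ elements. By solving a Vandermonde system, find $\varphi_i:\cW_i\to\QQ$ with
\begin{equation}\label{van}
\sum_{v\in\cW_i}\varphi_i(v)(\theta sW+v)^n=f_i(n),\qquad |n|\leq h.
\end{equation}
These weights do not depend on $T$. Set
\[
a_{Tv}=\varphi_i(v)\prod_{k=0}^{Tv-1}\left(u-\theta(i-1)+k\right)\qquad(i\in[s],\ v\in\cW_i),
\]
and $a_m=0$ for all other $m\geq1$. Take $y(\epsilon)=(\epsilon,\epsilon^2,\ldots,\epsilon^s,0,\ldots,0)$.

Only partitions $\mu$ with at most $s$ parts now contribute to \eqref{bes}. Expand $Q_\mu$ by Lemma~\ref{inv} in the $g_\nu$ with $\nu=\mu+\gamma$, and expand $P_\mu$ in the monomials $y^{\mu-\gamma'}$. Since $y(\epsilon)^{\mu-\gamma'}=\epsilon^{\sum_ii\nu_i+\hgt\gamma+\hgt\gamma'}$, we obtain
\begin{multline}\label{exp}
\epsilon^{\sum_{i=1}^sA_i(0)}\sum_{k\leq N}M_k(x(\epsilon),y(\epsilon))\\
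=\sum_{|\mu|\leq N}\ \sum_{\nu=\mu+\gamma}\ \sum_{\gamma'\in\cQ}\frac{K^*(\mu,\nu)K(\mu,\mu-\gamma')}{(u)_\mu}\,a_\nu\,\epsilon^{\hgt\gamma+\hgt\gamma'+\sum_i\Lambda_i(\nu_i)}.
\end{multline}
Suppose $a_\nu\neq0$. Then each $\nu_i$ is zero or lies in some $T\cW_j$. By Lemma~\ref{dom}, $\Lambda_i(\nu_i)=0$ if $\nu_i\in T\cW_i$, and $\Lambda_i(\nu_i)\geq T>h$ otherwise. So the coefficient of $\epsilon^h$ comes only from $\nu=Tw$ with $w\in\cW_1\times\cdots\times\cW_s$. All these $\nu$ satisfy $|\nu|\leq N$, and for them $a_\nu=(u)_\nu\prod_i\varphi_i(w_i)$. Hence the coefficient of $\epsilon^h$ in \eqref{exp} is
\[
S(T)=\sum_{w\in\cW_1\times\cdots\times\cW_s}\Psi(Tw)\prod_{i=1}^s\varphi_i(w_i),
\]
where
\begin{equation}\label{Psi}
\Psi(\nu)=\sum_{\hgt\gamma+\hgt\gamma'=h}K^*(\nu-\gamma,\nu)\,K(\nu-\gamma,\nu-\gamma-\gamma')\,\frac{(u)_\nu}{(u)_{\nu-\gamma}}.
\end{equation}
The value $S(T)$ is accessible by Lemma~\ref{free}(2). By Lemma~\ref{gap}, $S\in\cR_{2h}$ and
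\[
\lim_{T\to\infty}\Psi(Tw)=\sum_{\hgt\gamma+\hgt\gamma'=h}c_\gamma d_{\gamma'}\prod_{i=1}^s(\theta sW+w_i)^{\gamma_i}.
\]
By \eqref{van} and Lemma~\ref{lim}, the number
\begin{equation}\label{conv}
\lim_{T\to\infty}S(T)=\sum_{k=0}^hH_k(f)\sum_{\hgt\gamma'=h-k}d_{\gamma'}
\end{equation}
is accessible.

Finally, replace $f_i(n)$ by $\zeta^{-in}f_i(n)$ for a positive integer $\zeta$. This multiplies $H_k(f)$ by $\zeta^k$. Then \eqref{conv} becomes a polynomial in $\zeta$ of degree at most $h$, and its coefficient of $\zeta^h$ is $H_h(f)$. One more interpolation completes the proof. \hfill$\Box$

\section{Counting perfect matchings}\label{s5}

We now prove Theorem~\ref{hard}, and assume throughout that $H_h(f)$ is accessible for rational tables. The tables will distribute the variables $z_1,\ldots,z_s$ among groups of nearby points. Exchanging two variables in different groups changes the interaction between groups by the phase
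\[
q=e^{\bi\pi\theta}.
\]
The same phase occurs in the stationary phase expansion of spherical functions; see \cite{DKV} and \cite[Theorem 1.4]{Mar}.

We first extend the assumption to complex tables whose entries can be approximated in polynomial time. Since $|\binom\theta k|\leq\binom{\theta+k-1}k$, we have $|c_\gamma|\leq d_\gamma$. Evaluating $D^{-1}$ at $z_i=2^{-i}$ gives $\sum_{\hgt\gamma=h}|c_\gamma|\leq2^{h+\theta s^2}$. So we may round the tables to $f'+\bi f''$, with $f'$ and $f''$ rational of polynomial bit length. The function $H_h(f'+\tau f'')$ is a polynomial of degree at most $s$ in $\tau$. We interpolate it and put $\tau=\bi$.

\subsection{Perfect matchings and $q$-commuting variables}

Consider the algebra with generators $\xi_1,\ldots,\xi_s$ and relations
\[
\xi_i^2=0,\qquad \xi_j\xi_i=q\,\xi_i\xi_j\quad(i<j).
\]
The increasing square-free monomials form a basis. A word with a repeated letter vanishes. A word containing each letter once equals $q^{\inv}\xi_1\cdots\xi_s$, where $\inv$ is its number of inversions. Let $[\Pi]$ be the coefficient of $\xi_1\cdots\xi_s$ in $\Pi$.

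Let $\Gamma$ be a simple graph with vertex set $[n]$ and a nonempty ordered edge set $\mathcal E$. Take $s=n+2|\mathcal E|$ generators, ordered as follows. First come $\xi_1,\ldots,\xi_n$. Then come generators $\xi_{v,e}$ for the half-edges $(v,e)$, $v\in e$, in decreasing order of $v$, with ties broken arbitrarily. For an edge $e=\{v<v'\}$ and for a vertex $v$, put
\[
\omega_e=\rho_e\,\xi_v\xi_{v'}+\xi_{v',e}\xi_{v,e},\qquad \ell_v=\sum_{e\ni v}\xi_{v,e}.
\]
Each $\omega_e$ has the shape
\begin{equation}\label{shape}
\rho\,\xi_{i_1}\xi_{i_2}+\xi_{i_3}\xi_{i_4},\qquad i_1<i_2<i_3<i_4.
\end{equation}
Let
\begin{equation}\label{Pi}
\Pi=\Big(\prod_{e\in\mathcal E}\omega_e\Big)\,\ell_n\ell_{n-1}\cdots\ell_1.
\end{equation}

\begin{lemma}\label{match}
One can compute in polynomial time integers $I_0$ and $I_e$ such that, for $\rho_e=q^{-I_e}$, the coefficient $[\Pi]$ is $q^{I_0}$ times the number of perfect matchings of $\Gamma$.
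\end{lemma}

\begin{proof}
Consider a nonzero term in the expansion of \eqref{Pi}. It has $s$ letters, so it contains each generator once. Let $M$ be the set of edges for which the first summand of $\omega_e$ is chosen. Each $\xi_v$ occurs once, so $M$ is a perfect matching. The factor $\ell_v$ must then supply the half-edge of $M$ at $v$. Conversely, each perfect matching gives exactly one nonzero term. Thus
\[
[\Pi]=\sum_Mq^{I(M)}\prod_{e\in M}\rho_e,
\]
where $I(M)$ is the number of inversions of the corresponding word. It remains to write $I(M)$ as an affine function $I_0+\sum_eI_e\chi_e$ of the indicators $\chi_e=1_{e\in M}$.

There are no inversions inside a factor $\omega_e$, and none among the last $n$ letters. The last $n$ letters form the set $S$ of half-edges of $M$. The number of inversions between them and the earlier letters is
\[
\sum_{b\in S}\#\{\text{half-edges greater than }b\}-\binom n2,
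\]
which is affine in the $\chi_e$.

Now let the edge $e$ precede the edge $e'$. Let $J$ be the number of pairs consisting of a half-edge of $e$ and a smaller half-edge of $e'$. The number of inversions between the two factors is $J$, $0$ or $4$ when $(\chi_e,\chi_{e'})$ is $(0,0)$, $(1,0)$ or $(0,1)$, respectively. If $(\chi_e,\chi_{e'})=(1,1)$, the edges are disjoint. The half-edges are ordered oppositely to their vertices, so the number is then $4-J$. In all cases it equals $J-J\chi_e+(4-J)\chi_{e'}$.
\end{proof}

\subsection{The case $q\neq-1$}

The \emph{$q$-permanent} \cite{BL} of an $s\times s$ matrix $X$ is
\[
\per_q(X)=\sum_{\sigma\in S_s}q^{\inv\sigma}\prod_{i=1}^sX_{i\sigma(i)}=\Big[\prod_{a=1}^s\Big(\sum_{i=1}^sX_{ia}\xi_i\Big)\Big].
\]

\begin{lemma}\label{qper}
The number $\per_q(X)$ is accessible when each entry of $X$ is zero or a root of unity, given by its angle as a rational multiple of $2\pi$.
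\end{lemma}

\begin{proof}
Put $Y_a=e^{2\pi\bi a/s}$ and $X'_{ia}=X_{ia}\exp\left(-\bi\pi\theta(2i-s-1)a/s\right)$. For $|\epsilon|<1$, define the following sum over all maps $\sigma$:
\begin{equation}\label{F}
F(\epsilon)=\sum_{\sigma:[s]\to[s]}\ \prod_{i=1}^sX'_{i\sigma(i)}\prod_{i<j}\left(1-\epsilon^{j-i}\frac{Y_{\sigma(j)}}{Y_{\sigma(i)}}\right)^\theta.
\end{equation}
The last product is $D(z)$ at $z_i=\epsilon^iY_{\sigma(i)}$. So the coefficient of $\epsilon^h$ in $F$ is $H_h(f)$, with $f_i(k)=\sum_aX'_{ia}Y_a^{-k}$. On the unit disc $|F|\leq C:=s^s4^{\theta s^2}$, so the Taylor coefficients are bounded by $C$. By truncating the series, $F(\epsilon)$ is accessible for $0<\epsilon\leq1-1/\poly$.

To reach $\epsilon=1$, put $\widetilde F(\eta)=F(e^{-\eta^r})$ for $\eta>0$, and let $\eta_0=s^{-2}$. We claim that $\widetilde F$ extends holomorphically to $|\eta|\leq\eta_0$. For $k=j-i$ we have $|k\eta^r|<1/s$ on this disc. If $\sigma(i)\neq\sigma(j)$, then $e^{-k\eta^r}Y_{\sigma(j)}/Y_{\sigma(i)}$ is not a positive real number, so the principal branch of the factor is holomorphic. If $\sigma(i)=\sigma(j)$, the factor is
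\[
k^\theta\eta^{r\theta}\left(\frac{1-e^{-k\eta^r}}{k\eta^r}\right)^\theta.
\]
It is holomorphic and vanishes at $\eta=0$, because $r\theta$ is a positive integer. Each factor has modulus at most $4^\theta$. This proves the claim, and shows that $|\widetilde F|\leq C$ on the disc.

Let $R$ be the polynomial of degree less than $m$ that interpolates $\widetilde F$ at the points $\eta_j=\eta_0(m+j)/(10m)$, $j\in[m]$. These points lie in $[\eta_0/10,\eta_0/5]$, so $R(0)$ is accessible. Hermite's remainder formula on the circle $|\eta|=\eta_0$ gives
\[
|\widetilde F(0)-R(0)|\leq C\prod_{j=1}^m\frac{\eta_j}{\eta_0-\eta_j}\leq C4^{-m}.
\]
Taking $m=p+\poly$ shows that $\widetilde F(0)$ is accessible.

Only permutations $\sigma$ contribute to $\widetilde F(0)$. For $0<|\phi|<2\pi$, the principal argument of $1-e^{\bi\phi}$ is $(\phi-\pi)/2$ if $\phi>0$ and $(\phi+\pi)/2$ if $\phi<0$. Moreover,
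\[
\prod_{a<b}|Y_a-Y_b|=s^{s/2},\qquad \sum_{i<j}(\sigma(j)-\sigma(i))=\sum_i(2i-s-1)\sigma(i).
\]
The phases given by the second identity cancel those in $X'$. We conclude that
\begin{equation}\label{F0}
\widetilde F(0)=s^{s\theta/2}\,e^{-\bi\pi\theta s(s-1)/4}\per_q(X),
\end{equation}
which proves the lemma.
\end{proof}

\begin{lemma}\label{case1}
If $\theta$ is not an odd integer, then $[\Pi]$ is accessible.
\end{lemma}

\begin{proof}
For a factor \eqref{shape}, put $\alpha=\rho\,\xi_{i_1}+\xi_{i_2}$ and $\beta=-q^{-1}\xi_{i_3}+\xi_{i_4}$. Then $\beta\alpha=q\alpha\beta$, so
\[
(\alpha+\beta)(\alpha-q\beta)=\alpha^2-q\beta^2=(1+q)\left(\rho\,\xi_{i_1}\xi_{i_2}+\xi_{i_3}\xi_{i_4}\right).
\]
Hence $(1+q)^{|\mathcal E|}\Pi$ is a product of $s$ linear forms whose coefficients are zero or roots of unity. Since $1+q\neq0$, Lemma~\ref{qper} applies.
\end{proof}

\subsection{The case $q=-1$}

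Here the $q$-permanent is a determinant, and we must let two variables share a group. The resulting products of two-forms are close to the mixed discriminants of matrices of rank two, which are $\sharpP$-hard by \cite{Gu}.

\begin{lemma}\label{case2}
If $\theta\geq3$ is an odd integer, then $[\Pi]$ is accessible.
\end{lemma}

\begin{proof}
Let $\Delta(z)=\prod_{i<j}(z_i-z_j)$. Then
\[
\Delta(z)^\theta=\sum_{\hgt\gamma\leq\theta s^3}c_\gamma\prod_iz_i^{\theta(s-i)-\gamma_i}.
\]
For linear functionals $\mathcal L_1,\ldots,\mathcal L_s$ on polynomials in one variable, it follows that
\begin{equation}\label{fun}
(\mathcal L_1\otimes\cdots\otimes\mathcal L_s)\Delta^\theta=\sum_{h\leq\theta s^3}H_h(f),\qquad f_i(k)=\mathcal L_i\left(z^{\theta(s-i)-k}\right).
\end{equation}
Here $\mathcal L_i$ is taken to be zero on negative powers.

Number the factors of \eqref{Pi} from left to right by $a=1,\ldots,|\mathcal E|+n$. Let $n_a\in\{1,2\}$ be the degree of the $a$th factor, so that $\sum_an_a=s$. To each generator $\xi_i$ occurring in this factor we attach an order $o_{ia}$ and a weight $w_{ia}$. In a linear factor, $o_{ia}=0$ and $w_{ia}=1$. In a factor \eqref{shape}, the indices $i_1,i_2,i_3,i_4$ receive
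\[
\text{the orders }\ 0,\ \theta,\ 1,\ \theta-1\qquad\text{and the weights }\ -\rho,\ 1,\ 1/\theta,\ 1.
\]
For an integer $\eta$, define
\[
\mathcal L_i(\psi)=\sum_{a}w_{ia}\,\eta^{o_{ia}}\frac{\psi^{(o_{ia})}(a)}{o_{ia}!},
\]
summing over the factors $a$ in which $\xi_i$ occurs. Since $\rho=\pm1$, the tables in \eqref{fun} are rational. The value \eqref{fun} is a polynomial in $\eta$ of degree at most $\theta s$, so its coefficients are accessible.

Expand \eqref{fun} as a sum over maps $\sigma$ that send each $i$ to a factor containing $\xi_i$. The term of $\sigma$ is $\prod_iw_{i\sigma(i)}\eta^{o_{i\sigma(i)}}$ times the coefficient of $\prod_i\tau_i^{o_{i\sigma(i)}}$ in
\begin{equation}\label{split}
\prod_{i<j,\ \sigma(i)=\sigma(j)}(\tau_i-\tau_j)^\theta\prod_{i<j,\ \sigma(i)\neq\sigma(j)}\left(\sigma(i)-\sigma(j)+\tau_i-\tau_j\right)^\theta.
\end{equation}
If the group $\sigma^{-1}(a)$ has $m$ elements, the first product is homogeneous of degree $\theta\binom m2$ in its variables. So the term vanishes unless the orders in this group add up to at least $\theta\binom m2$. For a linear factor this forces $m\leq1$. For a quadratic factor the orders add up to at most $2\theta$, which forces $m\leq2$. As $\sum_an_a=s$, every group of a nonzero term has exactly $n_a$ elements.

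The exponent of $\eta$ in a nonzero term is therefore at least $\theta|\mathcal E|$. Equality holds exactly when the orders of each pair add up to $\theta$. The mixed pairs have sums $1$, $\theta-1$, $\theta+1$ and $2\theta-1$, and none of these equals $\theta$ because $\theta\neq1$. Thus each pair is $\{i_1,i_2\}$ or $\{i_3,i_4\}$.

For these two pairs the relevant coefficients of $(\tau_i-\tau_j)^\theta$ are $-1$ and $\theta$. With the weights they become $\rho$ and $1$, as in \eqref{shape}. The second product in \eqref{split} contributes only its constant term, which is
\[
C'(-1)^{\#\{i<j:\ \sigma(i)>\sigma(j)\}},\qquad C'=\prod_{a<b}(a-b)^{\theta n_an_b}.
\]
The exponent of $-1$ is the number of inversions of the corresponding word in the expansion of $\Pi$. Hence the coefficient of $\eta^{\theta|\mathcal E|}$ in \eqref{fun} equals $C'[\Pi]$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{hard}.} Choose the weights $\rho_e$ of Lemma~\ref{match}. Since $\theta\neq1$, either Lemma~\ref{case1} or Lemma~\ref{case2} shows that $q^{-I_0}[\Pi]$ is accessible. This number is the number of perfect matchings of $\Gamma$, and an approximation within $\frac14$ determines it. \hfill$\Box$

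\section{Classification and Wishart matrices}\label{s6}

It remains to collect the results and supply the upper bounds. By \eqref{bd} and Cauchy's estimate, $\cB_N$ has Lipschitz constant $2^{O(N)}$ on $[0,2]^{2N}$. Thus, with a negligible change of value, we may move $x$ or $y$ so that its entries are positive and differ pairwise by at least $2^{-p-\poly}$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.} Let $\theta=1$. The Jacobi--Trudi determinant solves $\mathrm{Jack}(1)$ in polynomial time. For $\mathrm{Bessel}(1)$, move $x$ and $y$ as above and evaluate \eqref{hciz} with polynomially many digits.

For $\theta\neq1$, both problems are $\sharpP$-hard by Theorems~\ref{red} and \ref{hard}.

For the upper bound, (J3) shows that an explicit multiple of $P_\lambda(x)$ is a sum of $2^{\poly}$ nonnegative integers, each computable in polynomial time. Such a sum is a $\sharpP$ function. By \eqref{bd}, the series \eqref{bes} may be truncated at degree $O(N+p)$. By (J3), the truncated series is a sum of $2^{\poly}$ nonnegative rationals, each computable in polynomial time. Rounding each of them to $p+\poly$ binary digits again gives a multiple of a $\sharpP$ function. \hfill$\Box$

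\medskip
\noindent\textbf{Proof of Corollary~\ref{wish}.} By \cite[Theorem 3.2.18]{Mu}, the density is
\[
C_N\,(\det\Sigma)^{-(N+1)/2}\prod_{i<j}(l_i-l_j)\int_{O(N)}\exp\left(-\tfrac12\tr\left(\Sigma^{-1}U\,\mathrm{diag}(l)\,U^T\right)\right)dU.
\]
The constant $C_N$ is an explicit product of powers of $2$ and $\pi$ and of gamma values at half-integers.

Take an instance $(x,y)$ of $\mathrm{Bessel}(\frac12)$. Sort and move $y$ as above to obtain $l$, and put $\Sigma=\mathrm{diag}\left(1/(4-2x_i)\right)$. The integral becomes $e^{-2\sum_il_i}\cB_N(x,l)$. The total factor multiplying $\cB_N(x,l)$ is at least $2^{-\poly}$, where $p$ counts as part of the input, and it can be approximated in polynomial time. An oracle for the density therefore solves $\mathrm{Bessel}(\frac12)$, and Theorem~\ref{main} applies. \hfill$\Box$

\section{Appendix}\label{s7}

The following two examples, both with $s=2$, check the formulas on which the reductions rest.

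\begin{example}
Let $h=1$, $\gamma=(1,-1)$ and $m=\nu_1-\nu_2\geq2$. By \eqref{rec} and \eqref{Kstar},
\[
K(\nu,\nu-\gamma)=\frac{\theta m}{m-1+\theta}=-K^*(\nu-\gamma,\nu).
\]
As $m\to\infty$, we recover $d_\gamma=\theta$ and $c_\gamma=-\theta$. Formula \eqref{Psi} gives
\[
\Psi(\nu)=\frac{\theta m}{m-1+\theta}\left(1-\frac{u+\nu_1-1}{u-\theta+\nu_2}\right)=-\frac{\theta m}{u-\theta+\nu_2}.
\]
For $\nu=Tw$ and $u=2\theta WT$, this tends to
\[
\theta-\theta\,\frac{2\theta W+w_1}{2\theta W+w_2},
\]
in agreement with the limit used in Section~\ref{s4}.
\end{example}

\begin{example}
In Lemma~\ref{qper} we have $Y_1=-1$ and $Y_2=1$, so
\[
F(\epsilon)=(X'_{11}X'_{22}+X'_{12}X'_{21})(1+\epsilon)^\theta+(X'_{11}X'_{21}+X'_{12}X'_{22})(1-\epsilon)^\theta.
\]
The second term vanishes at $\epsilon=1$. The first becomes
\[
2^\theta e^{-\bi\pi\theta/2}\left(X_{11}X_{22}+qX_{12}X_{21}\right),
\]
which is \eqref{F0}. The bracket is a determinant for $\theta=1$ and a permanent for $\theta=2$. For real symmetric matrices, $q=\bi$.
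\end{example}

\end{document}
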